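\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\un}{\underline}
\newcommand{\NUH}{{\rm NUH}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Sing}{\mathscr S}
\newcommand{\lyap}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[A short proof of symbolic coding]{A short proof of symbolic coding for
nonuniformly hyperbolic maps with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

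\begin{abstract}
Araujo, Lima and Poletti proved that a non-invertible map with singularities, in any
dimension, has a finite-to-one H\"older coding by a locally compact Markov shift that
captures every adapted $\chi$--hyperbolic measure. We give a short self-contained proof,
for the same coded set. It uses no invariant manifolds, graph transforms or Markov
partitions. The inverse theorem comes from a telescoping sum, and the coding is made
finite-to-one by ordering paths lexicographically.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of Sarig \cite{Sar} codes the nonuniformly hyperbolic part of a $C^{1+\beta}$
surface diffeomorphism by a countable Markov shift, in a finite-to-one way. It was later
extended to:
\begin{enumerate}[$\circ$]
\item flows in dimension three \cite{LS};
\item surface maps with discontinuities \cite{LM} and interval maps \cite{Lim};
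\item diffeomorphisms of manifolds of arbitrary dimension \cite{BO1,BO2}.
\end{enumerate}
Araujo, Lima and Poletti \cite{ALP} unified these results in one theorem, which allows
non-invertibility and singularities in any dimension.

Their proof is long, and most of its length lies in three places: the graph transform
method, the inverse theorem, and the refinement of a cover to a Markov partition. In this
paper each of the three is replaced by a short direct argument. Beyond calculus and
elementary Riemannian geometry, we only use the theorems of Oseledets, Birkhoff and
Poincar\'e.

\subsection{Statement of main theorem}

Let $M$ be a smooth Riemannian manifold of dimension $m$ and diameter less than one. It
need not be connected, compact or boundaryless. Let $\mathscr D\subset M$ be closed and let
$f:M\setminus\mathscr D\to M$ be differentiable. The {\em singular set} $\Sing$ consists of
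$\mathscr D$ and the critical points of $f$, and is assumed closed. Fix constants
$a,\mathfrak K>1$ and $0<\beta\leq1$, and put
$$
\delta(x):=d(x,\Sing)^a.
$$
(If $\Sing=\emptyset$, read $d(x,\Sing)$ as a constant in $(0,1)$.) For nearby points
$x,y$, let $P_{x,y}$ be the parallel transport from $x$ to $y$ along the shortest geodesic.
We assume the following.
\begin{enumerate}[(H1)]
\item[(H0)] For each $t>0$ the set $\{x\in M:d(x,\Sing)\geq t\}$ is compact.
\item[(H1)] If $x\notin\Sing$ then the injectivity radius at $x$ is at least $2\delta(x)$.
For $X\in T_xM$ with $\|X\|<\delta(x)$ and $y=\exp_xX$, the linear maps $d(\exp_x)_X$ and
$d(\exp_x^{-1})_y$ have norm at most 2, and
$$
\|P_{y,x}\circ d(\exp_x)_X-\Id\|,\ \ \|d(\exp_x^{-1})_y\circ P_{x,y}-\Id\|
\ \leq\ 2\delta(x)^{-1}\|X\|.
$$
\item[(H2)] If $x,f(x)\notin\Sing$ then $\|(df_x)^{-1}\|\leq\delta(x)^{-1}$. On the ball
with center $x$ and radius $\min\{\delta(x),\delta(f(x))\}$ the map $f$ is $C^1$,
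$\|df_y\|\leq\delta(x)^{-1}$, and
$$
\|P_{f(y),f(x)}\circ df_y\circ P_{x,y}-df_x\|\leq\mathfrak K\,d(x,y)^\beta
\quad\text{whenever }d(f(x),f(y))<\delta(f(x)).
$$
\end{enumerate}

These hypotheses hold in the setting of \cite{ALP}. Since
$d(x,\Sing)\leq d(x,\mathscr D)$, (H1) is a special case of their (A1)--(A3), with both
base points equal to $x$. Likewise (H2) is a special case of their (A5)--(A7). The
precompactness of the sets in (H0) is part of their conventions on $M$, see
\cite[\S1.1 and \S5]{ALP}, and these sets are complete by (H1). We do not need (A4).

\defn{Adapted and $\chi$--hyperbolic measures} An $f$--invariant probability measure $\mu$
is {\em $f$--adapted} if $\log d(\cdot,\Sing)\in L^1(\mu)$. It is {\em $\chi$--hyperbolic}
if $\mu$--almost everywhere no Lyapunov exponent lies in $[-\chi,\chi]$.

\medskip
Below, $\wh f:\wh M\to\wh M$ is the natural extension of $f$, $\wh\mu$ is the lift of
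$\mu$, and $\wh\Sigma^\#$ is the recurrent set of $\wh\Sigma$. The definitions are in
Section \ref{sec-prelim}.

\begin{theorem}[Main theorem of \cite{ALP}]\label{thm-main}
Assume {\rm (H0)--(H2)}, and let $\chi>0$. There are a set $\NUH^\#\subset\wh M$, a locally
compact countable topological Markov shift $(\wh\Sigma,\sigma)$ and a H\"older continuous
map $\wh\pi:\wh\Sigma\to\wh M$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\wh\pi\circ\sigma=\wh f\circ\wh\pi$.
\item $\wh\mu[\NUH^\#]=1$ for every $f$--adapted $\chi$--hyperbolic measure $\mu$.
\item $\wh\pi$ maps $\wh\Sigma^\#$ onto $\NUH^\#$, and each point has finitely many
preimages in $\wh\Sigma^\#$.
\end{enumerate}
\end{theorem}

Our set $\NUH^\#$ is exactly the one coded in \cite{ALP}, see Remark \ref{rmk-same}, and
$\wh\pi$ has the Bowen property, see Remark \ref{rmk-bowen}. The proof in \cite{ALP} also
yields a Markov partition and the H\"older continuity of the invariant splitting. These are
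not part of the theorem, and we do not establish them.

\subsection{Method of proof}

The proof has five steps.
\begin{enumerate}[(1)]
\item Each point of $\NUH^\#$ gets a Pesin chart and an integer {\em level}, which measures
how weak its hyperbolicity is (Section \ref{sec-pesin}).
\item Each level is cut into finitely many small cells. Transitions between cells define a
graph of pseudo-orbits (Section \ref{sec-coarse}).
\item A contraction on a space of sequences gives a H\"older shadowing map $\pi$ (Section
\ref{sec-shadow}). Since it produces a whole bi-infinite orbit at once, inverse branches of
$f$ never appear.
\item Along a recurrent path, the level of each vertex is within a bounded distance of the
level of the shadowed orbit (Section \ref{sec-inverse}). The reason is that the Lyapunov
norm satisfies a one-step identity. Up to a constant factor this identity survives along
the shadowed orbit, and it telescopes.
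\item By step (4), the fibers of $\pi$ are described by a locally finite relation on
vertices. We discard every path that contains a word replaceable by a lexicographically
smaller one, using a finite amount of extra memory at each vertex. The resulting coding is
finite-to-one (Section \ref{sec-symbolic}).
\end{enumerate}
Step (4) replaces the improvement lemma of \cite{ALP}, together with the auxiliary
exponents $\chi'<\chi$, the identifications of tangent spaces and the comparison of charts.
Step (5) replaces the Bowen--Sina{\u\i} refinement. Neither step needs sharp constants or
invariant manifolds.

\subsection{Related literature}

Much of what follows is borrowed, and we list the sources.

\defn{Pseudo-orbits} Coding by shadowing goes back to Bowen \cite{Bow75}. Pseudo-orbits of
Pesin charts, their coarse graining, the separate recursions for past and future (our
$\ell^\pm$), and the idea of proving an inverse theorem on the recurrent set are due to
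Sarig \cite{Sar}. The locus $\NUH$ and the identification of the coded set come from Ben
Ovadia \cite{BO2}, and the treatment of singularities from \cite{LM,ALP}. Section
\ref{sec-pesin} is a condensed form of \cite[\S3]{ALP}. As far as we know, later
constructions such as \cite{XZZ,LL,BCLLY} all follow Sarig's scheme.

\defn{Fixed points and Lyapunov functions} Finding the shadowing orbit as a fixed point in a
sequence space is classical; see \cite{DS} for a nonuniform version. Invariant cones and
quadratic Lyapunov functions \cite{Lew} are also standard. We have not seen them used to
prove the inverse theorem as in Section \ref{sec-inverse}.

\defn{Finite-to-one codes} Marcus, Petersen and Williams \cite{MPW} used lexicographically
minimal words to make a factor code on a shift of finite type finite-to-one; see also
\cite{Ant}. Proposition \ref{prop-select} adapts their idea to countable graphs and
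non-transitive relations. Its bookkeeping is the subset construction of automata theory,
much as for shortlex normal forms in groups \cite{Eps}. The count of preimages is the
diamond argument of \cite{Bow78,LS}. The Bowen property was formalized in \cite{BB}. Buzzi
\cite{Buz} uses it to obtain injective codings, starting from one that is already
finite-to-one.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic definitions}

The {\em topological Markov shift} of a countable directed graph is the set $\Sigma$ of its
paths $\un v=(v_n)_{n\in\Z}$, with the left shift $\sigma$ and the distance
$d(\un v,\un w)=e^{-\min\{|n|:v_n\neq w_n\}}$. If all ingoing and outgoing degrees are
finite, then cylinders are compact and $\Sigma$ is locally compact. The {\em recurrent set}
$\Sigma^\#$ consists of the paths in which some vertex occurs at infinitely many positive
times and some vertex occurs at infinitely many negative times.

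Let $\wh M$ be the set of sequences $\wh x=(x_n)_{n\in\Z}$ with $f(x_n)=x_{n+1}$ for all
$n$, with the distance $\wh d(\wh x,\wh y)=\sup_{n\leq0}2^nd(x_n,y_n)$. The {\em natural
extension} $\wh f$ is the left shift on $\wh M$. Put $\vt[\wh x]=x_0$. An $f$--invariant
probability $\mu$ has a unique $\wh f$--invariant {\em lift} $\wh\mu$ with
$\vt_*\wh\mu=\mu$. If no $x_n$ is in $\Sing$, we write $df^{(n)}:T_{x_0}M\to T_{x_n}M$,
$n\in\Z$, for the derivative cocycle along $\wh x$.

We use the Oseledets theorem \cite{Ose} in this form. Take a measurable invertible linear
cocycle $A$ over an invertible probability preserving map, with $\log^+\|A^{\pm1}\|$
integrable. Then almost every fiber splits measurably into subspaces $E_i$ such that
$\frac1n\log\|A^{(n)}X\|$ tends to a number $\chi_i$ as $n\to\pm\infty$, for all
$X\in E_i\setminus\{0\}$.

\subsection{Constants}

Fix $\chi>0$ and any $0<\ve\leq\beta\chi/100$. We write $A\lesssim B$ if $A\leq cB$, where
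$c$ depends only on $a,\beta,\mathfrak K,\chi$. We write $A\asymp B$ if
$A\lesssim B\lesssim A$. We also use one large constant $\Lambda$, depending only on the
same four numbers. {\em Implicit constants never depend on $\Lambda$.} Thus a factor
$\Lambda^{-1}$ absorbs any implicit constant. We use this finitely many times, often
without comment. The closed Euclidean ball of radius $t$ about $0\in\R^m$ is $B[t]$.

\section{Pesin theory}\label{sec-pesin}

\subsection{Oseledets--Pesin reduction}

We begin with the points that are hyperbolic at rate $\chi$.

\defn{The locus $\NUH$} A point $\wh x\in\wh M$ is in $\NUH$ if no $x_n$ is in $\Sing$ and
there is a splitting $T_{x_0}M=E^s\oplus E^u$ with the following property. Every nonzero
$X\in E^s$ satisfies
\begin{equation}\label{eq-nuh}
\lyap X^2:=2\sum_{n\geq0}e^{2n\chi}\|df^{(n)}X\|^2<\infty,\qquad
\liminf_{n\to+\infty}\tfrac1n\log\|df^{(-n)}X\|>0,
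\end{equation}
and every nonzero $X\in E^u$ satisfies the same with $df^{(n)}$ and $df^{(-n)}$ exchanged.

\medskip
The splitting is unique, because $E^s$ (resp.\ $E^u$) is the set of vectors with bounded
forward (resp.\ backward) iterates. Both $\NUH$ and the splitting are invariant. Declaring
$E^s\perp E^u$ extends $\lyap\cdot$ to a Euclidean norm on $T_{x_0}M$.

Let $\R^m=\R^s\oplus\R^u$, where $\R^s$ is spanned by the first $\dim E^s$ coordinate
vectors and $\R^u$ by the others, and write $\xi=\xi^s+\xi^u$ accordingly. Choose a linear
isometry $C(\wh x):\R^m\to(T_{x_0}M,\lyap\cdot)$ that takes $\R^s,\R^u$ to $E^s,E^u$. The
choice need not be measurable. Operator norms always refer to the Riemannian norm on
$T_{x_0}M$. Put
$$
D(\wh x):=C(\wh f\wh x)^{-1}\circ df_{x_0}\circ C(\wh x).
$$

\begin{lemma}\label{lem-linear}
Let $\wh x\in\NUH$ and $D=D(\wh x)$. Then $\|C(\wh x)\|\leq1$, the map $D$ preserves $\R^s$
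and $\R^u$, and
\begin{align}
\|\xi\|^2-e^{2\chi}\|D\xi\|^2&=2\|C(\wh x)\xi\|^2&&\text{for }\xi\in\R^s,\label{eq-s}\\
\|\xi\|^2-e^{2\chi}\|D^{-1}\xi\|^2&=2\|C(\wh f\wh x)\xi\|^2&&\text{for }\xi\in\R^u.
\label{eq-u}
\end{align}
The restrictions $D|_{\R^s}$ and $D^{-1}|_{\R^u}$ have norm at most $e^{-\chi}$, and
$\|D^{\pm1}\|\lesssim\delta(x_0)^{-1}$.
\end{lemma}

\begin{proof}
For $X=X^s+X^u\in E^s\oplus E^u$ we have
$\|X\|^2\leq2\|X^s\|^2+2\|X^u\|^2\leq\lyap X^2$, so $\|C(\wh x)\|\leq1$. The two identities
are obtained by separating the term $n=0$ in the series, and they imply the two
contractions. For $\xi\in\R^u$, applying \eqref{eq-u} to $D\xi$ and using (H2) gives
$$
\|D\xi\|^2=e^{2\chi}\|\xi\|^2+2\|df_{x_0}C(\wh x)\xi\|^2\lesssim\delta(x_0)^{-2}\|\xi\|^2.
$$
For $\xi\in\R^s$, applying \eqref{eq-s} to $D^{-1}\xi$ bounds $\|D^{-1}\xi\|$ in the same
way.
\end{proof}

\subsection{Levels and the set $\NUH^\#$}

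One number accounts for both weak hyperbolicity and closeness to $\Sing$.

\defn{Size and level} For $\wh x\in\NUH$, the {\em size} is
$$
K(\wh x):=\max\{\|C(\wh x)^{-1}\|,\ \delta(x_0)^{-2}\}\geq1.
$$
Put $k(\wh x):=\lceil\ve^{-1}\log K(\wh x)\rceil$ and
$\ell^\pm(\wh x):=\sup_{n\geq0}[k(\wh f^{\pm n}\wh x)-n]$. The {\em level} is
$\ell(\wh x):=\max\{\ell^+(\wh x),\ell^-(\wh x)\}$.

\defn{The set $\NUH^\#$} It consists of the $\wh x\in\NUH$ for which
$\liminf\limits_{n\to+\infty}\ell(\wh f^n\wh x)$ and
$\liminf\limits_{n\to-\infty}\ell(\wh f^n\wh x)$ are both finite.

\medskip
The definitions give
\begin{equation}\label{eq-rec}
\ell^+(\wh x)=\max\{k(\wh x),\ell^+(\wh f\wh x)-1\},\qquad
\ell^-(\wh f\wh x)=\max\{k(\wh f\wh x),\ell^-(\wh x)-1\},
\end{equation}
and also $\ell(\wh x)-1\leq\ell(\wh f\wh x)\leq\ell(\wh x)+1$. Hence $\ell$ is finite on the
invariant set $\NUH^\#$.

\begin{lemma}\label{lem-measure}
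If $\mu$ is $f$--adapted and $\chi$--hyperbolic, then $\wh\mu$--almost every point is in
$\NUH^\#$.
\end{lemma}

\begin{proof}
The function $\log\delta(x_0)$ is $\wh\mu$--integrable, so almost every orbit avoids
$\Sing$. By (H2), the Oseledets theorem applies. Let $E^s$ and $E^u$ be the sums of the
Oseledets spaces with exponents $<-\chi$ and $>\chi$ respectively. This shows that almost
every $\wh x$ is in $\NUH$, and that $\|C(\wh x)^{-1}\|=\sup_{\|X\|=1}\lyap X$ is
measurable.

By the definition of $D$, (H2) and Lemma \ref{lem-linear}, the ratio
$\|C(\wh f\wh x)^{-1}\|/\|C(\wh x)^{-1}\|$ and its inverse are $\lesssim\delta(x_0)^{-2}$.
Hence $\log K\circ\wh f-\log K$ is integrable. By the Birkhoff theorem,
$\frac1n\log K(\wh f^n\wh x)$ converges almost everywhere as $n\to+\infty$ and as
$n\to-\infty$. Both limits are zero, since by Poincar\'e recurrence $K(\wh f^n\wh x)$ is
bounded along a subsequence in each direction. So $\ell<\infty$ almost everywhere. Now apply
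Poincar\'e recurrence to the sets $\{\ell\leq t\}$.
\end{proof}

\begin{remark}\label{rmk-same}
The locus $\NUH$ is that of \cite[\S3]{ALP}. For a small parameter $\ve'$, the set coded
there is defined by $\limsup_{n\to\pm\infty}q(\wh f^n\wh x)>0$ where, up to bounded factors,
$$
q(\wh x)=\inf_{n\in\Z}e^{\ve'|n|}Q(\wh f^n\wh x),\qquad
Q(\wh x)=\max\{\|C(\wh x)^{-1}\|,\delta(x_{-1})^{-2},\delta(x_0)^{-2},
\delta(x_1)^{-2}\}^{-48/\beta}.
$$
The last maximum lies between $K(\wh x)$ and $\max_{|i|\leq1}K(\wh f^i\wh x)$. So for
$\ve=\beta\ve'/48$ the function $q$ equals $e^{-\ve'\ell}$ up to a bounded factor, and the
two sets $\NUH^\#$ coincide.
\end{remark}

\subsection{Pesin charts}

For $\wh x\in\NUH^\#$, define two scales
$$
L=L(\wh x):=\Lambda e^{\ve\ell(\wh x)},\qquad r=r(\wh x):=L^{-12/\beta}.
$$
In one iterate $L$ changes by a factor of at most $e^\ve$, and $r^2$ by a factor of at most
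$e^{\chi/4}$. For $i=0,1$ we have $K(\wh f^i\wh x)\leq e^{\ve(\ell(\wh x)+1)}\leq L$.
Together with Lemma \ref{lem-linear}, this gives
\begin{equation}\label{eq-bounds}
\|C(\wh f^i\wh x)^{-1}\|\leq L,\qquad\delta(x_i)\geq L^{-1/2},\qquad
\|D(\wh x)^{\pm1}\|\leq L.
\end{equation}

\defn{Pesin chart} It is the map $\Psi_{\wh x}:=\exp_{x_0}\circ\,C(\wh x)$, defined on the
ellipsoid $\{\xi:\|C(\wh x)\xi\|<\delta(x_0)\}$.

\medskip
The ellipsoid contains $B[L^{-1}]$. By (H1), $\Psi_{\wh x}$ is a 2--Lipschitz
diffeomorphism from it onto the ball with center $x_0$ and radius $\delta(x_0)$. This ball
is disjoint from $\Sing$. Moreover,
\begin{equation}\label{eq-chart}
d(\Psi_{\wh x}(\xi),x_0)\leq\|\xi\|\leq L\,d(\Psi_{\wh x}(\xi),x_0),\qquad
\|d(\Psi_{\wh x})_\xi\zeta\|\asymp\|C(\wh x)\zeta\|\quad(\zeta\in\R^m).
\end{equation}

\begin{lemma}\label{lem-chart}
The map $F_{\wh x}:=\Psi_{\wh f\wh x}^{-1}\circ f\circ\Psi_{\wh x}$ is defined on $B[2r]$
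and fixes $0$. On this ball, $\|dF_{\wh x}-D(\wh x)\|\lesssim L^{-8}$.
\end{lemma}

\begin{proof}
Let $\xi\in B[2r]$, $X=C(\wh x)\xi$ and $y=\exp_{x_0}X$. Then $d(y,x_0)\leq\|\xi\|$, and
(H2) gives $d(f(y),x_1)\leq L\|\xi\|<\delta(x_1)$. So $F_{\wh x}(\xi)$ is defined. Its
derivative is $C(\wh f\wh x)^{-1}G_1G_2G_3C(\wh x)$, where
$$
G_1=d(\exp_{x_1}^{-1})_{f(y)}P_{x_1,f(y)},\quad G_2=P_{f(y),x_1}df_yP_{x_0,y},\quad
G_3=P_{y,x_0}d(\exp_{x_0})_X.
$$
By (H1) and (H2), $\|G_1\|,\|G_3\|\leq2$, $\|G_2\|,\|df_{x_0}\|\leq L$, and
$$
\|G_1-\Id\|\lesssim L^2\|\xi\|,\qquad\|G_2-df_{x_0}\|\lesssim\|\xi\|^\beta,\qquad
\|G_3-\Id\|\lesssim L\|\xi\|.
$$
Hence $\|G_1G_2G_3-df_{x_0}\|\lesssim L^3\|\xi\|^\beta$, and so
$\|d(F_{\wh x})_\xi-D(\wh x)\|\lesssim L^4r^\beta=L^{-8}$.
\end{proof}

\section{Coarse graining}\label{sec-coarse}

The cells may be as small as we wish, so compactness suffices to compare nearby charts.

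\begin{lemma}\label{lem-cells}
There is a partition of $\NUH^\#$ into {\em cells}, finitely many at each level, with the
following properties. If $\wh x$ and $\wh y$ are in the same cell, written
$\wh x\approx\wh y$, then:
\begin{enumerate}[{\rm (a)}]
\item They have the same values of $\dim E^s,k,\ell^+,\ell^-$, hence also of $\ell,L,r$.
\item $\|C(\wh x)\xi\|\leq2\|C(\wh y)\xi\|$ for all $\xi\in\R^m$.
\item $T=\Psi_{\wh y}^{-1}\circ\Psi_{\wh x}$ is defined on $B[L^{-2}]$, with
$\|T(0)\|\leq r^3$ and $\|dT-\Id\|\leq r^3$ on this ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a level, and with it $L$ and $r$. There are finitely many possibilities for the data in
(a); fix one. By \eqref{eq-bounds}, the pairs $(x_0,C(\wh x))$ belong to the set of pairs
$(x,C)$, where $C:\R^m\to T_xM$ is linear, $\delta(x)\geq L^{-1/2}$, $\|C\|\leq1$ and
$\|C^{-1}\|\leq L$. By (H0), this is a compact subset of the frame bundle.

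For two such pairs that are close, the map $(C')^{-1}\circ\exp_{x'}^{-1}\circ\exp_x\circ\,C$
is defined on $B[L^{-2}]$. It depends continuously on the pairs in the $C^1$ topology, and
it is the identity when they are equal. Also, $\|C\xi\|$ is continuous in $(x,C,\xi)$ and is
at least $L^{-1}$ for unit vectors $\xi$. So any finite partition of the compact set into
sets of small enough diameter gives (b) and (c).
\end{proof}

\defn{The graph $\mathscr G$} For each pair of cells $Z,Z'$ with
$Z\cap\wh f^{-1}(Z')\neq\emptyset$, choose one point of this intersection. The chosen points
are the vertices. There is an edge $v\to w$ when $\wh fv\approx w$. Let $\Sigma$ be the
Markov shift of $\mathscr G$.

\medskip
In one iterate, and along an edge, the level changes by at most one. Hence {\em each level
has finitely many vertices, and all degrees are finite}. The dimension of $E^s$ is constant
along paths.

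\begin{lemma}\label{lem-edge}
Let $v\to w$, $L=L(v)$ and $r=r(v)$. Then $F_{v,w}:=\Psi_w^{-1}\circ f\circ\Psi_v$ is defined
on $B[2r]$, with $\|F_{v,w}(0)\|\lesssim r^3$ and $\|dF_{v,w}-D(v)\|\leq L^{-6}$ on this
ball.
\end{lemma}

\begin{proof}
Write $F_{v,w}=T\circ F_v$, where $T=\Psi_w^{-1}\circ\Psi_{\wh fv}$. By Lemma \ref{lem-chart}
and \eqref{eq-bounds}, $\|dF_v\|\leq2L$ on $B[2r]$. So
$F_v(B[2r])\subset B[4Lr]\subset B[L(w)^{-2}]$. By Lemma \ref{lem-cells}(c),
$\|F_{v,w}(0)\|\leq r(w)^3\lesssim r^3$ and
$\|dF_{v,w}-D(v)\|\lesssim r^3L+L^{-8}\lesssim L^{-8}$.
\end{proof}

\section{Shadowing}\label{sec-shadow}

Given $\un v\in\Sigma$, write $\Psi_n,C_n,D_n,L_n,r_n$ for the objects attached to $v_n$,
and $F_n=F_{v_n,v_{n+1}}$. Put $\lambda:=e^{-\chi/2}$ and
$|\xi|:=\max\{\|\xi^s\|,\|\xi^u\|\}$, so that $|\xi|\leq\|\xi\|\leq2|\xi|$.

\defn{Following a path} A point $\wh y\in\wh M$ {\em follows} $\un v$ on an interval
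$I\subset\Z$ if for each $n\in I$ we have $y_n=\Psi_n(\eta_n)$ with $|\eta_n|\leq r_n$.

\begin{theorem}\label{thm-shadow}
Let $\un v\in\Sigma$.
\begin{enumerate}[{\rm (1)}]
\item Some $\wh y\in\wh M$ follows $\un v$ on $\Z$, with $|\eta_n|\leq r_n^2$ for all $n$.
\item If $\wh y$ and $\wh z$ follow $\un v$ on $[-N,N]$, then
$d(y_n,z_n)\leq4\lambda^{N-|n|}$ for $|n|\leq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F_n=D_n+H_n$. For a sequence $\eta=(\eta_n)$ with $|\eta_n|\leq r_n$, define
$\Phi(\eta)$ by
$$
\Phi(\eta)_n^s:=D_{n-1}\eta_{n-1}^s+H_{n-1}(\eta_{n-1})^s,\qquad
\Phi(\eta)_n^u:=D_n^{-1}\bigl(\eta_{n+1}^u-H_n(\eta_n)^u\bigr).
$$
Then $\Phi(\eta)=\eta$ if and only if $\eta_{n+1}=F_n(\eta_n)$ for all $n$. By Lemma
\ref{lem-edge}, $H_n$ is $\Lambda^{-6}$--Lipschitz and $|\Phi(0)_n|\lesssim r_n^3$. Since
$e^{-\chi}+2\Lambda^{-6}\leq\lambda$, Lemma \ref{lem-linear} gives
\begin{equation}\label{eq-contract}
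|\Phi(\eta)_n-\Phi(\eta')_n|\leq\lambda\max_{|j-n|\leq1}|\eta_j-\eta_j'|.
\end{equation}

(1) If $|\eta_j|\leq r_j^2$ for all $j$, then
$|\Phi(\eta)_n|\leq\lambda e^{\chi/4}r_n^2+|\Phi(0)_n|\leq r_n^2$. So $\Phi$ preserves the
set of such sequences. This set is complete for the supremum distance and $\Phi$ contracts
it, hence $\Phi$ has a fixed point $\eta$ in it. Put $y_n=\Psi_n(\eta_n)$.

(2) Let $\eta_n,\eta_n'$ be the coordinates of $y_n,z_n$. They satisfy
$\Phi(\eta)_n=\eta_n$ and $\Phi(\eta')_n=\eta_n'$ for $|n|<N$, and $|\eta_n-\eta_n'|\leq1$
for $|n|\leq N$. By \eqref{eq-contract} and induction on $j$, we get
$|\eta_n-\eta_n'|\leq\lambda^j$ for $|n|\leq N-j$. Finally, $\Psi_n$ is 2--Lipschitz.
\end{proof}

Thus exactly one point follows $\un v$ on $\Z$. Call it $\pi(\un v)$. By \eqref{eq-chart},
\begin{equation}\label{eq-close}
d(y_n,\vt[v_n])\leq2r_n^2\qquad\text{for }\wh y=\pi(\un v)\text{ and all }n\in\Z.
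\end{equation}

\begin{proposition}\label{prop-pi}
The map $\pi:\Sigma\to\wh M$ is H\"older continuous, $\pi\circ\sigma=\wh f\circ\pi$, and
$\pi(\Sigma^\#)\supset\NUH^\#$.
\end{proposition}

\begin{proof}
The equivariance follows from uniqueness. If $\un v,\un w$ agree on $[-N,N]$, then both
$\pi(\un v)$ and $\pi(\un w)$ follow $\un v$ on $[-N,N]$. Theorem \ref{thm-shadow}(2) and
${\rm diam}\,M<1$ give $\wh d(\pi(\un v),\pi(\un w))\leq4\max\{\lambda,\frac12\}^N$. So $\pi$
is H\"older continuous.

Given $\wh x\in\NUH^\#$, let $v_n$ be the vertex with $v_n\approx\wh f^n\wh x$ and
$\wh fv_n\approx\wh f^{n+1}\wh x$. Then $\wh fv_n\approx v_{n+1}$, so $\un v\in\Sigma$. Since
$\ell(v_n)=\ell(\wh f^n\wh x)$ and each level has finitely many vertices,
$\un v\in\Sigma^\#$. By Lemma \ref{lem-cells}(c), the point $x_n=\Psi_{\wh f^n\wh x}(0)$ lies
in $\Psi_n(B[r_n^3])$. Hence $\pi(\un v)=\wh x$.
\end{proof}

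\section{The inverse problem}\label{sec-inverse}

We now show that a point determines the levels of its recurrent codings, up to a bounded
error.

\begin{theorem}[Inverse theorem]\label{thm-inverse}
If $\un v\in\Sigma^\#$ and $\wh y=\pi(\un v)$, then $\wh y\in\NUH^\#$ and
$L(\wh f^n\wh y)\asymp L(v_n)$ for all $n\in\Z$.
\end{theorem}

\begin{proof}
Write $y_n=\Psi_n(\eta_n)$; this point is not in $\Sing$. Put $J_n=d(\Psi_n)_{\eta_n}$ and
$$
A_n:=d(F_n)_{\eta_n}=J_{n+1}^{-1}\circ df_{y_n}\circ J_n.
$$
We have $\|A_n-D_n\|\leq L_n^{-6}$ and $\|D_n^{-1}\|\leq L_n$, so $\|A_n^{-1}\|\leq2L_n$ and
$\|A_n^{-1}-D_n^{-1}\|\leq2L_n^{-4}$. Hence
\begin{equation}\label{eq-pert}
\|A_n-D_n\|\leq L_n^{-3},\qquad\|A_{n-1}^{-1}-D_{n-1}^{-1}\|\leq L_n^{-3}.
\end{equation}
By \eqref{eq-s}, \eqref{eq-u} and Lemma \ref{lem-cells}(b) for $\wh fv_{n-1}\approx v_n$,
\begin{equation}\label{eq-step}
\begin{aligned}
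\|\xi\|^2-e^{2\chi}\|D_n\xi\|^2&\asymp\|C_n\xi\|^2&&\text{for }\xi\in\R^s,\\
\|\xi\|^2-e^{2\chi}\|D_{n-1}^{-1}\xi\|^2&\asymp\|C_n\xi\|^2&&\text{for }\xi\in\R^u.
\end{aligned}
\end{equation}
Recall also that $L_n^{-1}\|\xi\|\leq\|C_n\xi\|\leq\|\xi\|$ and
$\|J_n\xi\|\asymp\|C_n\xi\|$ for all $\xi\in\R^m$. This list of estimates is unchanged if we
reverse time and exchange $s$ with $u$. Call $(\xi_n)_{n\in\Z}$ a {\em solution} if
$\xi_{n+1}=A_n\xi_n$ for all $n$.

\medskip
\noindent
{\sc Step 1: Cones.} Let $\mathscr C_n=\{\xi:\|\xi^u\|\leq L_n^{-2}\|\xi^s\|\}$. We claim
that $A_n^{-1}(\mathscr C_{n+1})\subset\mathscr C_n$. If $\zeta=A_n\xi\in\mathscr C_{n+1}$,
then \eqref{eq-pert} gives $\|\zeta^s\|\leq\|\xi^s\|+L_n^{-3}\|\xi\|$ and
$$
e^\chi\|\xi^u\|\leq\|\zeta^u\|+L_n^{-3}\|\xi\|\leq L_{n+1}^{-2}\|\xi^s\|+2L_n^{-3}\|\xi\|.
$$
Therefore $(e^\chi-2L_n^{-3})\|\xi^u\|\leq(e^{2\ve}+2L_n^{-1})L_n^{-2}\|\xi^s\|$. Since
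$2\ve<\chi$ and $\Lambda$ is large, $\xi\in\mathscr C_n$.

Let $V^s$ be an accumulation point, in the Grassmannian, of the subspaces
$(A_{N-1}\cdots A_0)^{-1}\R^s$ as $N\to+\infty$. Then $\dim V^s=\dim\R^s$. By the claim, and
because the cones are closed, every solution with $\xi_0\in V^s$ has
$\xi_n\in\mathscr C_n$ for all $n\in\Z$.

\medskip
\noindent
{\sc Step 2: The telescoping sum.} Take a solution with $\xi_0\in V^s\setminus\{0\}$. Put
$h_n=\|\xi_n^s\|^2$ and $X=J_0\xi_0\in T_{y_0}M$, so that $df^{(n)}X=J_n\xi_n$. Since
$\xi_n\in\mathscr C_n$, we have $\|\xi_{n+1}^s-D_n\xi_n^s\|\leq2L_n^{-3}\|\xi_n^s\|$. Hence
$$
\bigl|h_{n+1}-\|D_n\xi_n^s\|^2\bigr|\lesssim L_n^{-3}h_n\leq L_n^{-1}\|C_n\xi_n^s\|^2,
$$
and \eqref{eq-step} gives $h_n-e^{2\chi}h_{n+1}\asymp\|C_n\xi_n^s\|^2$. Also
$\|C_n\xi_n^u\|\leq L_n^{-2}\|\xi_n^s\|\leq L_n^{-1}\|C_n\xi_n^s\|$, so
$\|C_n\xi_n^s\|\asymp\|C_n\xi_n\|\asymp\|J_n\xi_n\|$. We obtain the key estimate
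\begin{equation}\label{eq-key}
h_n-e^{2\chi}h_{n+1}\asymp\|df^{(n)}X\|^2,\qquad n\in\Z,
\end{equation}
and also $h_n\lesssim L_n^2\|df^{(n)}X\|^2$. Multiply \eqref{eq-key} by $e^{2n\chi}$ and sum:
$$
h_0-e^{2N\chi}h_N\asymp\sum_{n=0}^{N-1}e^{2n\chi}\|df^{(n)}X\|^2.
$$
The left side is at most $h_0$, so the series converges and its terms tend to zero. Since
$\un v$ is recurrent, $L_N$ is bounded along a sequence $N\to+\infty$. Along this sequence,
$e^{2N\chi}h_N\lesssim L_N^2e^{2N\chi}\|df^{(N)}X\|^2\to0$. Therefore
\begin{equation}\label{eq-sum}
\sum_{n\geq0}e^{2n\chi}\|df^{(n)}X\|^2\asymp h_0\asymp\|\xi_0\|^2.
\end{equation}
For $n\geq0$, \eqref{eq-key} also gives $h_{-n}\geq e^{2n\chi}h_0$. As
$L_{-n}\leq e^{\ve n}L_0$, we get
$\|df^{(-n)}X\|\gtrsim L_0^{-1}e^{(\chi-\ve)n}h_0^{1/2}$. So $X$ satisfies both conditions in
\eqref{eq-nuh}.

\medskip
\noindent
{\sc Step 3: Sizes.} Reversing time gives a subspace $V^u$ with the symmetric properties. In
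particular $\dim V^u=\dim\R^u$, and $\|\zeta^s\|\leq L_0^{-2}\|\zeta^u\|$ on $V^u$. Both cones
are narrow, so $\|\xi+\zeta\|^2\asymp\|\xi\|^2+\|\zeta\|^2$ for $\xi\in V^s$ and
$\zeta\in V^u$. Thus $\R^m=V^s\oplus V^u$, and $\wh y\in\NUH$ with splitting
$J_0V^s\oplus J_0V^u$. By \eqref{eq-sum} and its symmetric version,
$\lyap{J_0\xi}\asymp\|\xi\|$ for all $\xi\in\R^m$. Hence
$$
\|C(\wh y)^{-1}\|=\sup_{\xi\neq0}\frac{\lyap{J_0\xi}}{\|J_0\xi\|}
\asymp\sup_{\xi\neq0}\frac{\|\xi\|}{\|C_0\xi\|}=\|C_0^{-1}\|.
$$
By \eqref{eq-close} and \eqref{eq-bounds}, $d(y_0,\vt[v_0])\leq\frac12d(\vt[v_0],\Sing)$, so
$\delta(y_0)\asymp\delta(\vt[v_0])$. We conclude that $K(\wh y)\asymp K(v_0)$. The same applies
to the shifts of $\un v$, hence
\begin{equation}\label{eq-k}
\ve\,|k(\wh f^n\wh y)-k(v_n)|\lesssim1\qquad\text{for all }n\in\Z.
\end{equation}

\medskip
\noindent
{\sc Step 4: Levels.} By \eqref{eq-rec} and Lemma \ref{lem-cells}(a),
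$\ell^+(v_n)=\max\{k(v_n),\ell^+(v_{n+1})-1\}$. Iterating,
$$
\ell^+(v_n)=\max\Bigl\{\max_{0\leq j<N}[k(v_{n+j})-j],\ \ell^+(v_{n+N})-N\Bigr\}.
$$
By recurrence, the last term tends to $-\infty$ along a sequence $N\to+\infty$. The same
argument applies to $\ell^-$ in the past, so
$\ell(v_n)=\sup_{j\in\Z}[k(v_{n+j})-|j|]$. By definition, $\ell(\wh f^n\wh y)$ is given by the
same formula with $\wh f^{n+j}\wh y$ in place of $v_{n+j}$. Now \eqref{eq-k} gives
$\ve\,|\ell(\wh f^n\wh y)-\ell(v_n)|\lesssim1$ for all $n$. Since $\un v$ is recurrent, both
assertions follow.
\end{proof}

\defn{The relation $\sim$} For vertices $v,w$, write $v\sim w$ if $v=w$ or if there are
$\un v,\un w\in\Sigma^\#$ with $v_0=v$, $w_0=w$ and $\pi(\un v)=\pi(\un w)$.

\begin{corollary}\label{cor-bowen}
We have $\pi(\Sigma^\#)=\NUH^\#$. Each vertex is related to finitely many vertices, and for
$\un v,\un w\in\Sigma^\#$,
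\begin{equation}\label{eq-bowen}
\pi(\un v)=\pi(\un w)\iff v_n\sim w_n\text{ for all }n\in\Z.
\end{equation}
\end{corollary}

\begin{proof}
The first claim combines Proposition \ref{prop-pi} and Theorem \ref{thm-inverse}. If
$v\sim w$ then $L(v)\asymp L(w)$ by Theorem \ref{thm-inverse}, which leaves finitely many
choices for $w$. By \eqref{eq-close}, we then also have
$d(\vt[v],\vt[w])\lesssim r(v)^2$.

The implication $\Rightarrow$ holds by the definition of $\sim$. Conversely, let
$v_n\sim w_n$ for all $n$, and put $\wh z=\pi(\un w)$. The estimates just obtained and
\eqref{eq-close} give $d(z_n,\vt[v_n])\lesssim r(v_n)^2$. So $z_n$ is in the image of
$\Psi_{v_n}$, and by \eqref{eq-chart} its coordinate has norm $\lesssim L(v_n)r(v_n)^2$, hence
at most $r(v_n)$. Thus $\wh z$ follows $\un v$ on $\Z$, and $\wh z=\pi(\un v)$.
\end{proof}

\section{Symbolic dynamics}\label{sec-symbolic}

What remains is purely combinatorial.

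\begin{proposition}\label{prop-select}
Let $\Sigma$ be the Markov shift of a countable graph with finite degrees, and let $\pi$ be
any map defined on $\Sigma^\#$. Assume that \eqref{eq-bowen} holds for a reflexive symmetric
relation $\sim$ under which each vertex is related to finitely many vertices. Then there are
a Markov shift $\wh\Sigma$ of a countable graph with finite degrees and a one-block code
$p:\wh\Sigma\to\Sigma$ such that $\pi\circ p$ maps $\wh\Sigma^\#$ onto $\pi(\Sigma^\#)$ and is
finite-to-one on $\wh\Sigma^\#$.
\end{proposition}

\begin{proof}
Fix a total order $<$ on the vertices. The new vertices are the pairs $(v,S)$ with
$S\subset\{u:u\sim v\}$ and $v\notin S$. There is an edge $(v,S)\to(v',S')$ when $v\to v'$ and
\begin{equation}\label{eq-rule}
S'=\bigl\{u'\sim v':\ (v\to u'\text{ and }u'<v')\ \text{ or }\
(u\to u'\text{ for some }u\in S)\bigr\}.
\end{equation}
Informally, $S$ lists the current positions of the rival paths that left our path through a
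smaller vertex and have stayed related to it. The condition $v\notin S$ forbids them to
rejoin it.

Let $p$ forget the second coordinate. Finitely many pairs lie over each vertex. So the new
graph has finite degrees, and $\wh\Sigma^\#=p^{-1}(\Sigma^\#)$. For each vertex $v$, the number
$\nu(v)$ of new vertices $(w,S)$ with $w\sim v$ is finite. Fix $\un v\in\Sigma^\#$. We show that
$\pi(\un v)$ has at least one, and only finitely many, preimages in $\wh\Sigma^\#$.

\medskip
\noindent
{\sc Existence.} Given $N\geq1$, consider the paths $\un w\in\Sigma$ with $w_n=v_n$ for
$|n|\geq N$ and $\pi(\un w)=\pi(\un v)$. They form a finite nonempty subset of $\Sigma^\#$. Take
the one for which the word $w_{-N}\cdots w_N$ is lexicographically least. Put
$S_{-N}=\emptyset$, and define $S_n$ for $-N<n\leq N$ by applying \eqref{eq-rule} along $\un w$.

We claim that $w_n\notin S_n$ for all these $n$. Otherwise, unwinding \eqref{eq-rule} gives a time
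$t\in(-N,n]$ and a path
$$
w_{t-1}\to u_t\to\cdots\to u_n=w_n,\qquad u_t<w_t,\quad u_j\sim w_j\ \ (t\leq j\leq n).
$$
Replace $w_t\cdots w_n$ by $u_t\cdots u_n$. The new path still agrees with $\un v$ at all times
outside $(-N,N)$. It has the same image by \eqref{eq-bowen}, and it is lexicographically smaller.
This contradiction proves the claim.

So $(w_n,S_n)_{|n|\leq N}$ is a path in the new graph, and $w_n\sim v_n$ by \eqref{eq-bowen}. At
time $n$ there are at most $\nu(v_n)$ possible pairs. Letting $N\to\infty$, a diagonal argument
gives $(w_n,S_n)_{n\in\Z}\in\wh\Sigma$ with $w_n\sim v_n$ for all $n$. This path is recurrent,
because $\un v$ is recurrent and $\nu$ is finite. By \eqref{eq-bowen}, its image is $\pi(\un v)$.

\medskip
\noindent
{\sc Finiteness.} Let $(w_n,S_n)$ and $(w_n',S_n')$ be two preimages in $\wh\Sigma^\#$. By
\eqref{eq-bowen}, $w_n'\sim w_n$ and $w_n\sim v_n$ for all $n$. We claim that if the two preimages
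agree at times $i<j$, then they agree on $[i,j]$. If not, let $t\in(i,j]$ be the first time they
differ. Since $S_t$ is determined by $(w_{t-1},S_{t-1})$ and $w_t$, we have $w_t\neq w_t'$, say
$w_t'<w_t$. By \eqref{eq-rule}, $w_t'\in S_t$, and inductively $w_n'\in S_n$ for all $n\geq t$. In
particular $w_j=w_j'\in S_j$, which is forbidden.

Hence the preimages have at most $\nu(v_i)\nu(v_j)$ distinct restrictions to $[i,j]$. Let
$i\to-\infty$ and $j\to+\infty$ along sequences on which $v_i$ and $v_j$ are constant. The bound is
then constant, so it bounds the number of preimages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Corollary \ref{cor-bowen}, Proposition \ref{prop-select} applies to the graph $\mathscr G$ and
the map $\pi$. Put $\wh\pi=\pi\circ p$. The shift $\wh\Sigma$ is locally compact because its degrees
are finite. The code $p$ is 1--Lipschitz and commutes with the shifts. So, by Proposition
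\ref{prop-pi}, $\wh\pi$ is H\"older continuous and satisfies (1). Part (2) is Lemma
\ref{lem-measure}. Part (3) follows from Proposition \ref{prop-select} and the equality
$\pi(\Sigma^\#)=\NUH^\#$.
\end{proof}

\begin{remark}\label{rmk-bowen}
Declare $(v,S)$ and $(w,S')$ to be related when $v\sim w$. Each vertex is then related to finitely
many others, and \eqref{eq-bowen} holds for $\wh\pi$ on $\wh\Sigma^\#$. This is the Bowen property
required in \cite{Buz}.
\end{remark}

\end{document}
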